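\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
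\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbf L}

\title{Silting Theory and Arbitrary Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all morphisms of commutative non-positive dg rings along which derived base change preserves the silting poset of every pseudo-coherent non-positive dg algebra. They are the morphisms that preserve the Grothendieck groups of module-finite algebras up to uniform approximation on the fibers. The rings need not be local, complete or noetherian. The proof rests on a classification of silting objects over an arbitrary base by their geometric fibers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The silting objects of a triangulated category form a poset \cite{KV88,AI12}. Results going back to Rickard \cite{Ri91} show that this poset often survives a change of the base ring \cite{EJR18,Ki20,Ei21,Gn22}. Our starting point is a theorem of Fushimi \cite{F26a}. He considers a local morphism $R\to S$ of complete local noetherian non-positive commutative dg rings with the same residue field, and a non-positive dg $R$-algebra $A$ with degreewise finitely generated cohomology. He proves that
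\begin{equation}\label{eq:bc}
-\otimes_R^{\LL}S\colon \silt(\per(A))\longrightarrow\silt(\per(A\otimes_R^{\LL}S))
\end{equation}
is a poset isomorphism. We drop all of these hypotheses on $R$ and $S$ and give a condition that is necessary and sufficient.

Let $R$ be any commutative non-positive dg ring. A \emph{pseudo-coherent algebra} is a non-positive dg $R$-algebra that is pseudo-coherent as a dg $R$-module. For noetherian $R$ these are exactly the algebras of \cite{F26a}. A \emph{geometric point} $x$ is a homomorphism from $H^0(R)$ to an algebraically closed field, and $A_x$ denotes the derived fiber. The indecomposable summands of a silting object $N\in\per(A_x)$ form a basis of $K_0(A_x)$. Let $\C(N)\subseteq K_0(A_x)_\QQ$ be the cone of classes all of whose coordinates in this basis are strictly positive. A family $s=(s_x)_x$ with $s_x\in\silt(\per(A_x))$ is \emph{continuous} if it is induced by a silting object over some faithfully flat \'etale $H^0(R)$-algebra. Families are ordered pointwise.

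\begin{main}[=Theorem~\ref{thm:fibers}]\label{main:A}
Let $A$ be a pseudo-coherent algebra. Then $M\mapsto(M_x)_x$ is a poset isomorphism from $\silt(\per(A))$ onto the set of continuous families $s$ for which some $\theta\in K_0(A)$ satisfies $\theta_x\in\C(s_x)$ for every $x$.
\end{main}

The condition on $\theta$ is not automatic, even for $R=\ZZ$ (Example~\ref{eg:six}).

A \emph{finite algebra} is an ordinary $H^0(R)$-algebra $\Lambda$ that is finitely presented as a module. We put $\Lambda_S:=\Lambda\otimes_{H^0(R)}H^0(S)$, and equip $K_0(\Lambda)_\QQ$ with the seminorm
\[
\|\theta\|:=\sup_{x,L}\frac{|\langle\theta_x,L\rangle|}{\dim L},
\qquad \langle[P],L\rangle:=\dim\Hom(P,L).
\]
Here $x$ runs over the geometric points and $L$ over the simple $\Lambda_x$-modules. Our main result is the following.

\begin{main}[=Theorem~\ref{thm:bc}]\label{main:B}
For a morphism $R\to S$ of commutative non-positive dg rings, the following are equivalent.
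\begin{enumerate}
\item The map \eqref{eq:bc} is a poset isomorphism for every pseudo-coherent algebra $A$.
\item The map \eqref{eq:bc} is bijective on two-term silting objects for every pseudo-coherent algebra $A$.
\item For every finite algebra $\Lambda$, the map $K_0(\Lambda)_\QQ\to K_0(\Lambda_S)_\QQ$ preserves the seminorm and has dense image.
\end{enumerate}
\end{main}

Thus invariance of silting theory is decided by projective modules over ordinary algebras. For commutative $\Lambda$, condition (3) says that $\Lambda$ and $\Lambda_S$ have the same idempotents. Example~\ref{eg:nodes} shows that commutative test algebras do not suffice.

Theorem~\ref{main:B} gives the exact form of the closed-fiber and base-change theorems of \cite{F26a}.

\begin{main}[=Theorem~\ref{thm:hensel}]\label{main:C}
Let $R\to S$ be as above.
\begin{enumerate}
\item Suppose that $H^0(R)\to H^0(S)$ is surjective with kernel $I$. Then \eqref{eq:bc} is a poset isomorphism for all $A$ if and only if $(H^0(R),I)$ is a henselian pair.
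\item If $H^0(R)$ is henselian local with residue field $k$, then
\[
\silt(\per(A))\simeq\silt(\per(A\otimes_R^{\LL}k^{\mathrm{sep}}))^{\Gal(k^{\mathrm{sep}}/k)}.
\]
\item Suppose that $H^0(R)\to H^0(S)$ is a local homomorphism of henselian local rings with residue fields $k\subseteq\ell$. Then \eqref{eq:bc} is a poset isomorphism for all $A$ if and only if $k$ is separably closed in $\ell$.
\end{enumerate}
\end{main}

We do not use the silting--simple-minded correspondence of \cite{F26a}. We lift silting objects by an obstruction argument as in \cite{Ri91,Ei21,Gn22}, and algebraize the lifts with a smooth parameter scheme. This scheme is an explicit chart of the moduli of objects of To\"en and Vaqui\'e \cite{TV07}; Antieau and Gepner \cite{AG14} use such moduli in a similar way to trivialize Azumaya algebras \'etale locally. Our gluing argument is modeled on the proof that $\mathrm{Br}=\mathrm{Br}'$ for affine schemes, due to Gabber \cite{Ga81}; see also Hoobler \cite{Ho82}. For the necessity of (3), we construct two-term silting objects of triangular algebras whose cones force a class to lie near a prescribed one.

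\medskip\noindent{\bf Organization.}
Section~\ref{sec:pre} contains preliminaries. Theorem~\ref{main:A} is proved in Section~\ref{sec:fibers}, and Theorems~\ref{main:B} and~\ref{main:C} in Section~\ref{sec:bc}. Section~\ref{sec:comp} discusses earlier work.

\medskip\noindent{\bf Conventions and notation.}
Modules are right modules. Non-positive dg rings and algebras are taken to be concentrated in degrees $\le0$. A subscript $T$ denotes derived base change for dg algebras and their modules, and ordinary base change to $H^0(T)$ for finite algebras and their modules. We abbreviate $\silt(\per(A))$ to $\silt(A)$, and write $K_i(A)$ for the $K$-groups of $\per(A)$.

\section{Preliminaries}\label{sec:pre}

\subsection{Triangulated categories}
For objects of a triangulated category $\mathcal T$, write $M\ge N$ if $\Hom(M,\Sigma^{>0}N)=0$. An object $M$ is \emph{presilting} if $M\ge M$, and \emph{silting} if in addition $\thick M=\mathcal T$. Silting objects are \emph{equivalent}, written $M\sim N$, if $\add M=\add N$. We use the following facts.

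\begin{itemize}
\item[(S1)] The relation $\ge$ is a partial order on equivalence classes of silting objects \cite[Theorem~2.11]{AI12}.
\item[(S2)] If $M$ is silting, every object has a shift in $\add M*\Sigma\add M*\cdots*\Sigma^n\add M$ for some $n$ \cite[Proposition~2.8]{IY18}.
\item[(S3)] If $\mathcal T$ is Krull--Schmidt, the indecomposable summands of a silting object form a basis of $K_0(\mathcal T)$ \cite[Theorem~2.27]{AI12}.
\item[(S4)] Let $X\oplus Y$ be silting, and let $Y'$ be the cocone of a right $(\add X)$-approximation of $Y$. Then the \emph{mutation} $X\oplus Y'$ is silting, and its class is independent of the approximation \cite[Theorem~2.31]{AI12}. In the Krull--Schmidt case, its indecomposable summands are those of $X$ and the cocones of the minimal approximations of the indecomposable summands of $Y$ outside $\add X$.
\end{itemize}
A silting object $M\in\per(A)$ is \emph{two-term} if $A\ge M\ge\Sigma A$.

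\subsection{Dg rings and dg algebras}
A dg $R$-module is \emph{pseudo-coherent} if it has a semifree resolution with finitely many generators in each degree and none in large degrees. These are the almost perfect modules of \cite[\S7.2.4]{Lu17}. They form a thick subcategory that is stable under base change. Suppose that $R$ is noetherian, meaning that $H^0(R)$ is noetherian and each $H^i(R)$ is finitely generated over it. Then they are the bounded above modules with finitely generated cohomology modules.

If $X\in\D(R)^{\le m}$ is pseudo-coherent, then $H^m(X)$ is finitely presented and commutes with base change. Nakayama's lemma, applied repeatedly to the top cohomology, gives:
\begin{itemize}
\item[(N)] If $X$ is pseudo-coherent and $X_x\in\D^{\le0}$ at a geometric point $x$, then $X\in\D^{\le0}$ on a Zariski neighborhood of $x$.
\end{itemize}

From now on $A$ is a pseudo-coherent algebra. By d\'evissage, $\RHom_A(M,N)$ is pseudo-coherent and commutes with base change for all $M,N\in\per(A)$. In particular, if $M\ge N$, then $\Hom(M,N)$ is finitely presented and commutes with base change. The categories $\per(A_x)$ are Hom-finite and Krull--Schmidt.

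We have $\add A\simeq\proj H^0(A)$, and $K_i(A)=K_i(H^0(A))$ for $i=0,1$ \cite[Lemma~2.4]{LT19}. If $M$ is silting, then $\per(A)\simeq\per(\REnd(M))$, and so
\begin{equation}\label{eq:K01}
K_i(A)=K_i(\End(M))\qquad(i=0,1).
\end{equation}

\begin{lem}\label{lem:realize}
Every finite algebra $\Lambda$ has a \emph{realization}, that is, a pseudo-coherent algebra $A$ with $H^0(A)\simeq\Lambda$.
\end{lem}
\begin{proof}
The dg ring $R$ is the filtered union of its finitely generated dg subrings $R_0$, and these are noetherian. For some $R_0$, the algebra $\Lambda$ is extended from a finite $H^0(R_0)$-algebra $\Lambda_0$. Take $A=\Lambda_0\otimes^{\LL}_{R_0}R$.
\end{proof}

\begin{lem}\label{lem:open}
Let $M,N\in\per(A)$. Each of the conditions ``$M_x\ge N_x$'' and ``$M_x$ is silting'' defines an open subset of $\Spec H^0(R)$. The first holds everywhere if and only if $M\ge N$. The second holds everywhere if and only if $M$ is silting.
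\end{lem}
\begin{proof}
The statements about $\ge$ follow from (N). They show that base change preserves silting objects, and they reduce the rest to the case where $M$ is presilting.

Put $X_0=A$, and choose $a$ with $\RHom(M,X_0)\in\D^{\le a}$. Given $X_i$ with $\RHom(M,X_i)\in\D^{\le a-i}$, choose a morphism $\Sigma^{i-a}M^{r}\to X_i$ that is surjective on $H^{a-i}\RHom(M,-)$, and let $X_{i+1}$ be its cone. Then $\RHom(M,X_{i+1})\in\D^{\le a-i-1}$. The cocone of each composite $A\to X_i$ lies in $\thick M$.

Let $V_i$ be the open set on which the image of $1$ in $H^0(X_i)$ vanishes. These sets increase with $i$. On an affine open subset of $V_i$, the morphism $A\to X_i$ is zero, so $A\in\thick M$ there.

Suppose that $M_x$ is silting. As $A_x\in\thick M_x$, there is $b$ such that $\RHom(M_x,Y)\in\D^{\le j}$ implies $Y\in\D^{\le j+b}$. Hence $(X_i)_x\in\D^{\le-1}$ for large $i$, and $x\in V_i$ by (N). This proves openness. If all fibers are silting, then one $V_i$ is the whole spectrum by quasi-compactness.
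\end{proof}

By (S1), two silting objects are therefore equivalent on an open set of points, and they are equivalent if and only if all their fibers are.

For a finite algebra $\Lambda$ and $\theta\in K_0(\Lambda_x)_\QQ$, we write $\theta=\sum_P\theta_P[P]$, where $P$ runs over the indecomposable projective $\Lambda_x$-modules. The symbols $\le$ and $<$ are understood coordinatewise. Inequalities between classes over $R$ are understood at every geometric point. The coordinates $m_P\ge1$ of $[\Lambda_x]$ are the dimensions of the simple modules, so that
\[
\|\theta\|=\sup_{x,P}|\theta_P|/m_P.
\]
We write $\|\theta\|_Z$ for the supremum over the points of a subset $Z$.

\section{Silting objects and geometric fibers}\label{sec:fibers}

\subsection{Lifting}
Fix $P_0,\dots,P_n\in\add A$. We replace $A$ by a semifree resolution of the truncated dg category with objects $A,P_0,\dots,P_n$, viewed as an algebra with idempotents. This changes none of the categories $\per(A_T)$. We may thus assume that $P_i=e_iA$ for orthogonal idempotents $e_i$, and that $A$ and all $e_iAe_j$ are graded free over $R$ on generators of non-positive degree.

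Let $E$ be the dg endomorphism algebra of $\bigoplus_i\Sigma^iP_i$. It is concentrated in degrees $\le n$. A \emph{twisted complex} over a commutative non-positive dg $R$-algebra $T$ is an element $\delta\in(E\otimes_RT)^1$ with $d\delta+\delta^2=0$. It defines a dg module $M(\delta)$, with differential $d+\delta$.

For degree reasons, the first $i+1$ summands form a dg submodule $M_{\le i}$. It is obtained from $M_{\le i-1}$ by attaching $\Sigma^i(P_i)_T$ along a cocycle of degree $1-i$ in $M_{\le i-1}e_i$. Hence the $M(\delta)$ are, up to isomorphism, the objects of $(P_0)_T*\cdots*\Sigma^n(P_n)_T$.

\begin{lem}\label{lem:lift}
Let $T'\to T$ be a surjection with kernel $J$, and let $\delta$ be a twisted complex over $T$. Suppose that $J$ is acyclic, or that $J^2=0$ and $M(\delta)$ is presilting. Then $\delta$ lifts to a twisted complex over $T'$.
\end{lem}
\begin{proof}
In the first case, lift the attaching cocycles one at a time. This is possible because a surjective quasi-isomorphism is surjective on cocycles.

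In the second case, choose any lift $\delta'$ of degree $1$. Then $\omega=d\delta'+\delta'^2$ is a $2$-cocycle in $E\otimes_RJ$ for the differential $d+[\delta,-]$. This complex is $\REnd(M(\delta))\otimes_T^{\LL}J$, which lies in $\D^{\le0}$. So $\omega$ is the coboundary of some $\xi$, and $\delta'-\xi$ is a twisted complex.
\end{proof}

\begin{prop}\label{prop:H0}
Base change is a poset isomorphism $\silt(A)\to\silt(A_{H^0(R)})$.
\end{prop}
\begin{proof}
The two algebras have the same fibers. By Lemma~\ref{lem:open}, it suffices to lift a given silting object over $H^0(R)$ to a perfect $A$-module. The two algebras also have the same $H^0$. So by (S2) we may assume that the object is $M(\delta)$ for suitable $P_0,\dots,P_n\in\add A$, with $n\ge1$.

Consider the dg ideals $J_m=\tau_{\le-m}R$ for $m\ge1$. The kernel of $R/J_1\to H^0(R)$ is acyclic, and the kernel of $R/J_{m+1}\to R/J_m$ has square zero. Every lift of $M(\delta)$ is silting by Lemma~\ref{lem:open}. Hence Lemma~\ref{lem:lift} lifts $\delta$ to $R/J_n$. Since $E\otimes_RJ_n$ vanishes in positive degrees, twisted complexes over $R/J_n$ and over $R$ coincide.
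\end{proof}

In the rest of this section, except in Theorem~\ref{thm:fibers}, $R$ and all commutative $R$-algebras are ordinary rings. An isomorphism $M(\delta)\to M(\delta')$ of dg modules is \emph{unitriangular} if it preserves the submodules $M_{\le i}$ and induces the identity on their successive quotients.

\begin{lem}\label{lem:versal}
There are a finitely presented commutative $R$-algebra $U$ and a twisted complex $\xi$ over $U$ with the following property. Let $T'\to T$ be a surjection, with $T=0$ allowed, and let $\delta'$ be a twisted complex over $T'$. Then every pair consisting of a homomorphism $u\colon U\to T$ and a unitriangular isomorphism $g\colon M(u\xi)\to M(\delta')_T$ lifts to $T'$.
\end{lem}
\begin{proof}
For $n=0$ take $U=R$. Suppose that $(U,\xi)$ has been constructed for $P_0,\dots,P_{n-1}$, and put $X=M(\xi)$. The complex $Xe_n$ of free $U$-modules is bounded above and pseudo-coherent. Choose a quasi-isomorphism $\rho\colon W\to Xe_n$, where $W$ is a bounded above complex of finite free $U$-modules. The cone of $\rho$ is contractible.

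Let $U_1$ be the finitely presented $U$-algebra representing cocycles of degree $1-n$ in $W\otimes_U-$. Define $\xi_1$ by attaching $\Sigma^nP_n$ to $X_{U_1}$ along the image under $\rho$ of the universal cocycle.

Consider a pair $(u,g)$ for $(U_1,\xi_1)$. By induction, we lift its restriction to the first $n$ summands, and thereby identify $M(\delta')_{\le n-1}$ with $X_{T'}$. The last summand of $M(\delta')$ is attached along a cocycle $y\in X_{T'}e_n$. What remains of $(u,g)$ is a cocycle $z\in W_T$ and an element $h\in X_Te_n$ with $\rho(z)+dh=y_T$. Equivalently, $(z,h)$ is a primitive of the cocycle $(0,y_T)$ in the cone of $\rho_T$.

As the cone is contractible, $(0,y)$ has a primitive over $T'$. Its reduction differs from $(z,h)$ by a coboundary, and coboundaries lift. So $(z,h)$ lifts to a primitive of $(0,y)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $R$ be strictly henselian local with residue field $k$, and let $\ell/k$ be any field extension.
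\begin{enumerate}
\item For a finite algebra $\Lambda$, base change is a bijection between the isomorphism classes of $\proj\Lambda$ and those of $\proj\Lambda_\ell$.
\item The map $\silt(A)\to\silt(A_\ell)$ is a poset isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The algebra $\Lambda$ is semiperfect because $R$ is henselian. Since $k$ is separably closed, $\Lambda/\operatorname{rad}\Lambda$ is a product of matrix rings over purely inseparable extensions $k_i$ of $k$. Each $k_i\otimes_k\ell$ is local, and the claim follows.

(2) An open set containing the closed point is all of $\Spec R$. So by Lemma~\ref{lem:open} only surjectivity needs proof. Let $N\in\per(A_\ell)$ be silting. By (1) and (S2), we may assume that $N$ is given by a twisted complex for suitable $P_i\in\add A$. Take $(U,\xi)$ from Lemma~\ref{lem:versal}, and let $V\subseteq\Spec U$ be the open set where $X=M(\xi)$ is silting.

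The scheme $V$ is smooth over $R$. Indeed, let $u$ be a $T$-point of $V$, and let $T'\to T$ be a square-zero extension. Then $u\xi$ lifts to $T'$ by Lemma~\ref{lem:lift}. So $u$ lifts by Lemma~\ref{lem:versal}, applied with $g=\mathrm{id}$.

The case $T=0$ of Lemma~\ref{lem:versal} shows that $N$ is the fiber of $X$ at an $\ell$-point of $V$. Thus the open subset of $V_\ell$ on which $X\sim N$ is nonempty. Its image in $V_k$ is open. It contains a $k$-point $v$, because $V_k$ is smooth and $k$ is separably closed. There is only one point of $V_\ell$ over $v$, so $(X_v)_\ell\sim N$. By Hensel's lemma $v$ lifts to an $R$-point of $V$, which gives the required silting object.
\end{proof}

\subsection{Continuous families}
Let $\mathsf F$ be one of the functors $T\mapsto\silt(A_T)$ and $T\mapsto K_0(\Lambda_T)_\QQ$. Let $\mathcal F_T$ be the associated sheaf on the small \'etale site of $\Spec T$.

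\begin{prop}\label{prop:sheaf}
The stalk of $\mathcal F_T$ at a geometric point $x\colon T\to\Omega$ is $\mathsf F(\Omega)$. For every homomorphism $T\to T'$, the pullback of $\mathcal F_T$ is $\mathcal F_{T'}$.
\end{prop}
\begin{proof}
The functor $\mathsf F$ commutes with filtered colimits $T=\varinjlim T_i$. This is standard for $K_0$. For silting objects, note that $\per(A_T)=\varinjlim\per(A_{T_i})$. Moreover, an open subset of $\Spec T_i$ containing the image of $\Spec T$ contains the image of $\Spec T_j$ for large $j$. Now apply Lemma~\ref{lem:open}.

The stalk is therefore the value of $\mathsf F$ on the strict henselization. This equals $\mathsf F(\Omega)$ by Proposition~\ref{prop:rigid}. The last assertion can be checked on stalks.
\end{proof}

In the silting case, the global sections of $\mathcal F_R$ are thus the continuous families. We use the same term for the global sections in the case of $K_0$.

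\begin{lem}\label{lem:positive}
Let $M\in\per(A)$ be silting, and let $\theta\in K_0(A)$ satisfy $\theta_x\in\C(M_x)$. On a Zariski neighborhood of $x$, we have $\theta=[N]$ for a silting object $N\sim M$.
\end{lem}
\begin{proof}
By \eqref{eq:K01}, we can write $\theta=[M']-[M'']$ with $M',M''\in\add M$. The hypothesis says that $M''_x$ is a summand of $M'_x$ with complement equivalent to $M_x$. By the Noether--Deuring theorem, $M''$ is already a summand of $M'$ over the residue field of the prime below $x$.

Morphisms in $\add M$ commute with base change. Near $x$ we therefore obtain morphisms $M''\to M'\to M''$ whose composite is invertible at $x$, and hence near $x$. Let $N$ be the complement of $M''$ in $M'$. Then $N_x\sim M_x$, so $N\sim M$ near $x$ by Lemma~\ref{lem:open}.
\end{proof}

Applying this on an \'etale cover, we see that $\theta_x\in\C(s_x)$ is an open condition for continuous families $s$ and $\theta$. Applying it to a realization of $\Lambda$, we see that $\theta_x>0$ is an open condition. Hence so is $\|\theta\|_{\{x\}}<\varepsilon$ for rational $\varepsilon$.

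\subsection{Gluing}

\begin{prop}\label{prop:Zariski}
Let $s$ be a family that is Zariski locally induced by silting objects. Let $\theta\in K_0(A)$ satisfy $\theta_x\in\C(s_x)$ for all $x$. Then $s$ is induced by a silting object $M$ with $[M]=n\theta$ for some $n>0$.
\end{prop}
\begin{proof}
Call $f\in R$ \emph{good} if the conclusion holds over $R_f$. Multiples of good elements are good. By Lemma~\ref{lem:positive}, no maximal ideal contains all good elements. It therefore suffices to show that a sum of good elements $f,g$ is good. After inverting $f+g$, we may assume that $f$ and $g$ generate the unit ideal.

Choose silting objects $M_1$ over $R_f$ and $M_2$ over $R_g$ that induce $s$ and have the same class $n\theta$. Their restrictions $P,Q$ to $R_{fg}$ are equivalent and have the same class. By \eqref{eq:K01}, $P\oplus X\simeq Q\oplus X$ for some $X\in\add P$. Choose $a$ such that $X$ is a summand of both $P^a$ and $Q^a$. Then
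\[
P\oplus P^a\simeq Q\oplus P^a,\qquad Q\oplus Q^a\simeq P\oplus Q^a.
\]
Iterating gives $P^{2a}\simeq P^a\oplus Q^a\simeq Q^{2a}$. Replacing $M_1,M_2,n$ by multiples, we may assume that there is an isomorphism $\alpha\colon P\to Q$.

The stable $\infty$-category $\per(A)$ is the homotopy fiber product of $\per(A_f)$ and $\per(A_g)$ over $\per(A_{fg})$. Hence $\alpha$ glues $M_1$ and $M_2$ to an object $M_\alpha$. By Lemma~\ref{lem:open}, it is silting and induces $s$. It remains to correct its class.

The corresponding square of nonconnective $K$-theory spectra is also homotopy cartesian. This is Thomason's Mayer--Vietoris theorem; for dg algebras it follows from \cite[Main Theorem]{LT19}, since $A_f\otimes^{\LL}_AA_g\simeq A_{fg}$. We obtain an exact sequence
\[
K_1(A_{fg})\xrightarrow{\ \partial\ }K_0(A)\longrightarrow K_0(A_f)\oplus K_0(A_g).
\]
The map from the $\infty$-groupoid of objects to the $K$-theory space is natural. So, with a suitable sign for $\partial$, composing a gluing isomorphism with an automorphism $\beta$ adds $\partial[\beta]$ to the class of the glued object.

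By exactness and \eqref{eq:K01}, we have $[M_\alpha]-n\theta=\partial[\beta]$ for an automorphism $\beta$ of some $P^m$. Glue $M_1^m$ and $M_2^m$ along $\alpha^{\oplus m}\circ\beta^{-m}$. The result is silting, induces $s$, and has class $m[M_\alpha]-m\,\partial[\beta]=mn\theta$.
\end{proof}

\begin{thm}\label{thm:fibers}
Theorem~\ref{main:A} holds.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:H0}, we may assume that $R$ is ordinary. The map is an order embedding by Lemma~\ref{lem:open}. The family induced by $M$ satisfies the condition with $\theta=[M]$.

Conversely, let $s$ and $\theta$ be given. Every \'etale cover of an affine scheme has sections Zariski locally after pullback along some finite locally free surjection \cite[Tag 02LH]{Stacks}. So Proposition~\ref{prop:Zariski} gives a faithfully flat, finite locally free $R$-algebra $R'$ and a silting object $M'\in\per(A_{R'})$ that induces the pullback of $s$.

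Let $M\in\per(A)$ be the restriction of scalars of $M'$. A composition series of $R'_x$ exhibits $M_x$ as an iterated extension of fibers $M'_y$, where $y$ lies over $x$. All of these are equivalent to $s_x$, so the extensions split and $M_x\sim s_x$. By Lemma~\ref{lem:open}, $M$ is silting.
\end{proof}

\section{Derived base change}\label{sec:bc}

Fix a morphism $R\to S$. In this section (1), (2) and (3) refer to the conditions of Theorem~\ref{main:B}. We also consider the following condition.
\begin{itemize}
\item[(I)] For every commutative finite algebra $B$, the map $B\to B_S$ is bijective on idempotents.
\end{itemize}

By Proposition~\ref{prop:H0}, the map \eqref{eq:bc} is identified with the corresponding map for $A_{H^0(R)}$ and $H^0(R)\to H^0(S)$. In Subsections~\ref{ss:idem} and~\ref{ss:nec} we therefore replace $R$ and $S$ by their $H^0$. We apply (2) only to realizations obtained by base change from the original dg ring. These exist by Lemma~\ref{lem:realize}.

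\subsection{Idempotents and sufficiency}\label{ss:idem}

\begin{lem}\label{lem:I}
Each of (2) and (3) implies (I).
\end{lem}
\begin{proof}
A class in $K_0(B)_\QQ$ has a locally constant rank function on $\Spec B$, and its seminorm is the supremum norm of that function.

Assume (3). Distinct idempotents give classes at distance $1$, so they stay distinct over $S$. Given an idempotent $e\in B_S$, choose $\theta\in K_0(B)_\QQ$ within distance less than $1/2$ of $[eB_S]$. The open and closed set where $\theta$ has rank greater than $1/2$ defines an idempotent mapping to $e$.

Assume (2), and let $A$ realize $B$. For an idempotent $e\in B_T$, the object $M_e=eA_T\oplus\Sigma(1-e)A_T$ is two-term silting, because $eB_T(1-e)=0$. Any object equivalent to $M_e$ has positive rank where $e=1$ and negative rank elsewhere. So $e$ is determined by the equivalence class of $M_e$, which gives injectivity. For $e\in B_S$, choose a silting object $M$ with $M_S\sim M_e$. The set where $[M]$ has positive rank defines an idempotent of $B$ mapping to $e$.
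\end{proof}

\begin{lem}\label{lem:descent}
Assume (I).
\begin{itemize}
\item[(a)] An open subset of $\Spec R$ containing the image of $\Spec S$ is all of $\Spec R$.
\item[(b)] Pullback is a bijection from continuous families over $R$ to continuous families over $S$, both for silting objects and for $K_0$.
\item[(c)] The map $K_0(\Lambda)_\QQ\to K_0(\Lambda_S)_\QQ$ preserves the seminorm for every finite algebra $\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $V(J)$ misses the image, then $J_0S=S$ for a finitely generated ideal $J_0\subseteq J$. The idempotents $0$ and $1$ of $R/J_0$ become equal over $S$, so $J_0=R$.

(b) We use \cite[Expos\'e XII, Proposition~6.5(i)]{SGA4}. It concerns a morphism $f\colon Y\to X$ of quasi-compact quasi-separated schemes. If the open and closed subsets of $X'$ and of $X'\times_XY$ correspond bijectively for every finite $X$-scheme $X'$, then $H^0(X,\mathcal F)\to H^0(Y,f^*\mathcal F)$ is bijective for every \'etale sheaf of sets $\mathcal F$. Finite morphisms are limits of finitely presented finite morphisms, so (I) gives this hypothesis. Now use Proposition~\ref{prop:sheaf}.

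(c) The condition $\|\theta\|_{\{x\}}<\varepsilon$ is open for rational $\varepsilon$, so (a) applies.
\end{proof}

\begin{prop}\label{prop:sufficient}
Condition (3) implies (1).
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:open}, \ref{lem:I} and \ref{lem:descent}(a), the map \eqref{eq:bc} is an order embedding. Let $M\in\per(A_S)$ be silting. By Lemma~\ref{lem:descent}(b), its family is the pullback of a continuous family $s$ over $R$.

The module $A_S$ is a summand of an iterated extension of $b$ shifts of $M$, for some $b\ge1$. We claim that if $\eta\in K_0(A_S)_\QQ$ and $\|\eta\|<1/b$, then $[M_y]+\eta_y\in\C(M_y)$ at every geometric point $y$ of $S$.

Let $M_i$ be an indecomposable summand of $M_y$, of multiplicity $m_i$. Let $L_i\in\D(A_y)$ correspond to the associated simple module under $\D(A_y)\simeq\D(\REnd(M_y))$. The $[M_i]$-coordinate of a class is its Euler pairing with $L_i$. Since $\dim H^*\RHom(M_y,L_i)=m_i$, we have
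\[
\sum_Pm_P\dim H^*\RHom(P,L_i)=\dim H^*\RHom(A_y,L_i)\le b\,m_i.
\]
So the $[M_i]$-coordinate of $\eta_y$ has absolute value at most $\|\eta\|\,b\,m_i<m_i$. This proves the claim.

By (3), some $\theta\in K_0(A)_\QQ$ satisfies $\|\theta_S-[M]\|<1/b$. The open set where $\theta_x\in\C(s_x)$ then contains the image of $\Spec S$, so it is everything. By Theorem~\ref{thm:fibers}, $s$ is induced by a silting object $N$. Then $N_S\sim M$, since the two have equivalent fibers.
\end{proof}

\subsection{Necessity}\label{ss:nec}
Throughout this subsection we assume (2), and hence (I). By Lemma~\ref{lem:descent}(b), we may regard a class $w\in K_0(\Lambda_S)_\QQ$ as a continuous family over $R$. For a closed subscheme $Z=\Spec R/J$ with $J$ finitely generated, put $\Lambda_Z=\Lambda/J\Lambda$. We say that $w$ is \emph{approximable on $Z$} if for every $\varepsilon>0$ there is $q\in K_0(\Lambda_Z)_\QQ$ with $\|w-q\|_Z<\varepsilon$.

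We will use triangular algebras twice. Let $\Lambda,\Gamma$ be finite algebras, and let $F$ be a $\Gamma$-$\Lambda$-bimodule that is finitely presented over $R$. Let $A$ realize
\[
\begin{pmatrix}\Lambda&0\\F&\Gamma\end{pmatrix}.
\]
We view $\proj\Lambda$ and $\proj\Gamma$ as subcategories of $\add A$. For $P\in\proj\Lambda$ and $G\in\proj\Gamma$ we have
\[
\Hom(P,G)=\Hom_\Lambda(P,G\otimes_\Gamma F),\qquad\Hom(G,P)=0,
\]
and $K_0(A)=K_0(\Lambda)\oplus K_0(\Gamma)$. All of this is compatible with base change.

A surjection $\widetilde F\to F$ with $\widetilde F\in\proj\Lambda$ gives a right $(\proj\Lambda)$-approximation $\widetilde F\to\Gamma$. If $N$ is its cone, then $N\oplus\Sigma\Lambda$ is a mutation of $\Sigma A$, hence silting. At a geometric point $x$, let $N_G$ be the cone of the morphism to $G\in\proj\Gamma_x$ given by the projective cover of $G\otimes_{\Gamma_x}F_x$. The indecomposable summands of $(N\oplus\Sigma\Lambda)_x$ are the $\Sigma P$ and the $N_G$, with $P$ and $G$ indecomposable.

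\begin{lem}\label{lem:extend}
If $w\in K_0(\Lambda_S)_\QQ$ is approximable on $Z$, then for every $\varepsilon>0$ there is $\theta\in K_0(\Lambda)_\QQ$ with $\|w-\theta\|_Z<\varepsilon$.
\end{lem}
\begin{proof}
Let $\Lambda$ be generated by $d\ge1$ elements as an $R$-module. Adding a multiple of $[\Lambda]$ to $w$, we may assume that $w>2[\Lambda]$. Fix a rational number $0<\delta<1$ with $(2d+2)\delta<\varepsilon$.

Approximate $w$ on $Z$ within $\delta$, and subtract $\delta[\Lambda_Z]$ from the approximation. This gives $q\in K_0(\Lambda_Z)_\QQ$ with
\[
q>0\quad\text{and}\quad 0<w-q<2\delta[\Lambda]\qquad\text{on }Z.
\]
Apply Proposition~\ref{prop:Zariski} to a realization of $\Lambda_Z$ and the family induced by its free module. We get $nq=[Q]$ for a projective generator $Q\in\proj\Lambda_Z$ and some $n>0$. We may assume that $c:=2d\delta n$ is an integer.

\medskip\noindent
\emph{Step 1: an auxiliary algebra $\Gamma$.}
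Apply the triangular construction with $(R,\Lambda_Z,\Lambda_Z)$ in place of $(\Lambda,\Gamma,F)$, and with a surjection $R^d\to\Lambda_Z$. We obtain an algebra $A'$ and a silting object $Y\in\per(A')$. Put $\Gamma=\End(Y)$. This is a finite algebra, and $\Gamma_T=\End(Y_T)$ for every $T$.

Extension of scalars along the two diagonal projections $A'\to R$ and $A'\to\Lambda_Z$ sends $Y$ to $\Sigma R^{d+1}$ and to $\Lambda_Z$, respectively. Dropping the shift, we get $R$-linear functors
\[
\rho\colon\proj\Gamma\to\proj R,\qquad\upsilon\colon\proj\Gamma\to\proj\Lambda_Z
\]
that commute with base change. By \eqref{eq:K01}, they identify $K_0(\Gamma_T)$ with $K_0(T)\oplus K_0((\Lambda_Z)_T)$ for every $T$.

At a geometric point $x$, the indecomposable projective $\Gamma_x$-modules have classes $(1,0)$ and $(\dim P,[P])$, where $P$ runs over the indecomposable projective $(\Lambda_Z)_x$-modules. Therefore
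\begin{equation}\label{eq:Gamma}
(t,u)>0\iff u>0\ \text{ and }\ t>\dim u,
\end{equation}
and $\rho(G)$ has dimension at least $1$ whenever $G\ne0$.

Put $u=n(w-q)/c\in K_0((\Lambda_Z)_S)_\QQ$. On $Z$ we have $0<u<[\Lambda]/d$, so $\dim u<1$. By \eqref{eq:Gamma}, the class $\gamma=([S],u)\in K_0(\Gamma_S)_\QQ$ satisfies $\gamma>0$.

\medskip\noindent
\emph{Step 2: a continuous family.}
Consider the $\Gamma$-$\Lambda$-bimodule
\[
F=\upsilon(\Gamma)^{\oplus c}\oplus(\rho(\Gamma)\otimes_RQ).
\]
It is a projective generator over $\Lambda_Z$. The map $K_0(\Gamma)\to K_0(\Lambda_Z)$ that it induces, also written $F$, is given on the fibers by $F(t,u')=cu'+t[Q]$. In particular $F\gamma=nw$ on $Z$.

Let $A$ realize the triangular algebra of $(\Lambda,\Gamma,F)$. For $x\notin Z$, put $s_x=\Sigma\Lambda_x\oplus\Gamma_x$. For $x\in Z$, let $s_x$ be the mutation of $N_{\Gamma_x}\oplus\Sigma\Lambda_x$ at $\Sigma\Lambda_x$. All of these silting objects are two-term.

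The family $s$ is continuous. This is clear off $Z$. Let $x\in Z$. Over the strict henselization at $x$, the algebra $\Lambda$ is semiperfect, and $F$ lifts to a projective generator. By finite presentation, there is a projective generator $\widetilde F$ of $\Lambda$ with $\widetilde F/J\widetilde F\simeq F$ on an affine \'etale neighborhood of $x$. There we form the cone $N$ of $\widetilde F\to\Gamma$, and the cocone $D$ of a right $(\add N)$-approximation $N^m\to\Sigma\Lambda$.

This approximation exists and remains an approximation on the fibers, because $\Hom(N,\Sigma\Lambda)$ is finitely generated and commutes with base change. At a point $y\in Z$, we have $N_y=N_{\Gamma_y}$, so $(N\oplus D)_y\sim s_y$. At a point $y\notin Z$, we have $N_y=\Sigma\widetilde F_y\oplus\Gamma_y\sim s_y$ and $D_y\in\add N_y$. Thus $N\oplus D$ induces $s$ on the neighborhood. By quasi-compactness, a single $m$ serves for all of $Z$.

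\medskip\noindent
\emph{Step 3: the cones of $s$.}
Let $x\in Z$. By (S4), the indecomposable summands of $s_x$ are the $N_G$, with $G$ indecomposable, and the cocones $D_P$ of the minimal approximations $N_{G_P}\to\Sigma P$. We have
\[
\Hom(N_{\Gamma_x},\Sigma P)=\Hom_{\Lambda_x}(F_x,P)\ne0,
\]
so $G_P\ne0$. Minimality and Step~2 give $\sum_Pm_P[G_P]\le m[\Gamma_x]$. The classes of the summands are
\[
[N_G]=(-F[G],[G]),\qquad[D_P]=([P]-F[G_P],[G_P]).
\]
For a class $(-\theta,\gamma')$, put $v=F\gamma'-\theta$. It follows that
\begin{equation}\label{eq:cone}
(-\theta,\gamma')\in\C(s_x)\iff v>0\ \text{ and }\ \gamma'>\sum_Pv_P[G_P].
\end{equation}
For $x\notin Z$, the cone is given by $\theta>0$ and $\gamma'>0$.

\medskip\noindent
\emph{Step 4: descent.}
The coordinates of $\gamma$ are positive with bounded denominators, and those of $[\Gamma]$ are bounded. So $\gamma>\eta m[\Gamma]$ for some rational $0<\eta<1$. By Step~3, the class
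\[
(-nw+\eta[\Lambda],\ \gamma)\in K_0(A_S)_\QQ
\]
lies in the cone of $s$ at every geometric point of $S$; over $Z$ it has $v=\eta[\Lambda]$. By Theorem~\ref{thm:fibers}, the pullback of $s$ is induced by a two-term silting object over $S$. By (2) and Lemma~\ref{lem:descent}(b), $s$ is induced by a silting object $M\in\per(A)$.

Write $[M]=(-\theta,\gamma')$ with $\gamma'=(t,u')$, and regard $t$ as a locally constant rank function on $\Spec R$. Since $\gamma'>0$ everywhere, $t$ is positive. On $Z$ we have
\[
\theta-t[Q]=cu'-v.
\]
By \eqref{eq:Gamma}, $0\le u'\le(\dim u')[\Lambda]\le t[\Lambda]$. Applying $\rho$ to \eqref{eq:cone} and using $G_P\ne0$, we get $\sum_Pv_P\le t$, so $0\le v\le t[\Lambda]$. As $t$ is locally constant, $\theta/(nt)$ is an element of $K_0(\Lambda)_\QQ$. These bounds give
\[
\Bigl\|\frac{\theta}{nt}-q\Bigr\|_Z\le\frac cn=2d\delta,
\qquad\text{so}\qquad
\Bigl\|\frac{\theta}{nt}-w\Bigr\|_Z\le(2d+2)\delta<\varepsilon.\qedhere
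\]
\end{proof}

\begin{prop}\label{prop:necessary}
Condition (2) implies (3).
\end{prop}
\begin{proof}
The seminorm is preserved by Lemma~\ref{lem:descent}(c). Let $w\in K_0(\Lambda_S)_\QQ$. Write $\Lambda=\Lambda_0\otimes_{R_0}R$, where $R_0$ is a finitely generated ring and $\Lambda_0$ is a finite $R_0$-algebra.

We show by noetherian induction that $w$ is approximable on the preimage $Z$ of every reduced closed subscheme $Z_0\subseteq\Spec R_0$. Lemma~\ref{lem:extend}, applied to the preimage of $(\Spec R_0)_{\mathrm{red}}$, then finishes the proof.

Let $Z_0\neq\emptyset$. The fiber of $\Lambda_0$ at a generic point of $Z_0$ splits over a finite field extension. Spreading out, we find an integral affine open $U_0\subseteq Z_0$ and a finite locally free surjection $U_0'\to U_0$, of degree $e$, with the following property: over $U_0'$, the quotient of $\Lambda_0$ by a nilpotent ideal is a product of $r$ matrix algebras over $\mathcal O_{U'_0}$. Let $U'\to U\subseteq Z$ be the base change to $R$. Over $U'$, the continuous families of classes are the locally constant functions to $\QQ^r$. Each such function, on any open and closed subset of $U'$, is induced by an actual class.

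Fix a rational $\varepsilon>0$. Apply the induction hypothesis to $Z_0\setminus U_0$, and then Lemma~\ref{lem:extend} to the algebra $\Lambda_Z$. We obtain $\theta\in K_0(\Lambda_Z)_\QQ$ with $\|w-\theta\|_{Z\setminus U}<\varepsilon$. Let
\[
Z^{\mathrm{bad}}=\{x\in Z\mid\|w-\theta\|_{\{x\}}\ge\varepsilon\}.
\]
This set is closed in $Z$ and contained in $U$. Its preimage in $U'$ is open, because $w-\theta$ is locally constant there. Since $U'\to U$ is open and surjective, $Z^{\mathrm{bad}}$ is open and closed in $Z$.

Over the preimage of $Z^{\mathrm{bad}}$ in $U'$, the family $w$ is induced by a class. The composition series argument in the proof of Theorem~\ref{thm:fibers} shows that the restriction of scalars of this class induces $ew$ on $Z^{\mathrm{bad}}$. So $w$ is induced by a rational class on $Z^{\mathrm{bad}}$. Replacing $\theta$ by that class on $Z^{\mathrm{bad}}$, we get $\|w-\theta\|_Z\le\varepsilon$.
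\end{proof}

\subsection{Bijections}
We return to dg rings $R$ and $S$.

\begin{thm}\label{thm:bc}
Theorem~\ref{main:B} holds.
\end{thm}
\begin{proof}
The map \eqref{eq:bc} sends $A$ to $A_S$ and $\Sigma A$ to $\Sigma A_S$, so (1) implies (2). The other implications are Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
\end{proof}

\begin{thm}\label{thm:hensel}
Theorem~\ref{main:C} holds.
\end{thm}
\begin{proof}
\emph{Surjections.} Put $\bar R=H^0(R)$. The pair $(\bar R,I)$ is henselian if and only if $B\to B/IB$ is bijective on idempotents for all module-finite commutative $\bar R$-algebras $B$ \cite[Tag 09XI]{Stacks}. By a limit argument, this is condition (I). So the condition is necessary by Lemma~\ref{lem:I}.

Conversely, suppose that the pair is henselian, and let $\Lambda$ be a finite algebra. Let $a\in M_r(\Lambda)$ lift an idempotent of $M_r(\Lambda/I\Lambda)$, and put $B=\bar R[a]$. By the determinant trick, $B\cap IM_r(\Lambda)$ lies in the radical of the ideal $IB$. Hence the idempotent lifts to $B$. Thus $K_0(\Lambda)\to K_0(\Lambda/I\Lambda)$ is surjective, and condition (3) of Theorem~\ref{main:B} follows from Lemma~\ref{lem:descent}(c).

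\emph{Henselian local rings.} The first part gives $\silt(A)\simeq\silt(A_k)$. By Propositions~\ref{prop:rigid} and~\ref{prop:sheaf}, the continuous families over $k$ are the Galois invariant elements of $\silt(A_{k^{\mathrm{sep}}})$. Each is induced by a silting object over a finite separable extension of $k$. Restriction of scalars, as in the proof of Theorem~\ref{thm:fibers}, shows that it is induced by a silting object over $k$.

\emph{Local homomorphisms.} Suppose that $k$ is separably closed in $\ell$. Then the map $\Gal(\ell^{\mathrm{sep}}/\ell)\to\Gal(k^{\mathrm{sep}}/k)$ is surjective. The poset isomorphism $\silt(A_{k^{\mathrm{sep}}})\simeq\silt(A_{\ell^{\mathrm{sep}}})$ of Proposition~\ref{prop:rigid} is equivariant, so the previous part applies.

Otherwise $\ell$ contains a finite separable extension $k'\ne k$ of $k$. Lift $k'$ to a local finite \'etale $\bar R$-algebra $B$. The ring $k'\otimes_k\ell$ has a nontrivial idempotent, which lifts to $B_S$ because $H^0(S)$ is henselian. So (I) fails.
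\end{proof}

\subsection{Examples of derived base change}

\begin{eg}
Suppose that (I) holds and that $H^0(R)\to H^0(S)$ has a ring retraction. By Lemma~\ref{lem:descent}(b), a class in $K_0(\Lambda_S)_\QQ$ has the same fibers as its image under the retraction. Together with Lemma~\ref{lem:descent}(c), this gives condition (3). Polynomial and Laurent polynomial extensions of a commutative ring have no new idempotents. Hence, for every $R$ and every pseudo-coherent algebra $A$,
\[
\silt(A)\simeq\silt(A[t])\simeq\silt(A[t,t^{-1}])\qquad(|t|=0).
\]
\end{eg}

\begin{eg}\label{eg:six}
A continuous family need not be induced by a silting object. Let $R=\ZZ$ and
\[
A=\begin{pmatrix}\ZZ&0\\\ZZ/6&\ZZ\end{pmatrix}=P\oplus G,\qquad\Hom(P,G)=\ZZ/6.
\]
Let $N$ be the cone of $1\colon P\to G$. Both $N\oplus\Sigma P$ and $N\oplus G$ are silting, and they are equivalent over $\ZZ[1/6]$. Take the first over $\ZZ[1/3]$ and the second over $\ZZ[1/2]$. This defines a continuous family.

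A class $-a[P]+b[G]$ lies in its cone at $2$ only if $a>b$, and in its cone at $3$ only if $b>a$. So no silting object induces this family.
\end{eg}

\begin{eg}\label{eg:nodes}
Condition (I) does not imply (1). Put $h=u(u-1)$, and let
\[
R=\mathbb C[x,y,z,u]/(xy-z(z-h)),\qquad J=(x,z),\qquad\Lambda=\End_R(R\oplus J).
\]
The ring $R$ is normal. Its singular points are two ordinary double points, $p$ with $u=0$ and $q$ with $u=1$. The ring $R_x$ is factorial, and the divisor of $x$ is the sum of the prime divisors $V(x,z)$ and $V(x,z-h)$. So $J$ generates $\Cl(R)$. It has infinite order in both $\Cl(R_p)$ and $\Cl(R_q)$.

A projective $\Lambda$-module corresponds to some $L\in\add(R\oplus J)$. Let $a_p$ be the multiplicity of $J_p$ in $L_p$, and define $a_q$ similarly. If $\det L=j[J]$ in $\Cl(R)$, then $a_p=j=a_q$. Hence $a_p=a_q$ on all of $K_0(\Lambda)_\QQ$.

The ideal $J_h$ of the regular ring $R_h$ is invertible. Put
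\[
W=\bigoplus_{m\in\ZZ}J_h^m,\qquad
S=\{\varphi\in W[t]\mid\varphi(0)\in R_{u-1},\ \varphi(1)\in R_u\}.
\]
Then $S$ is the fiber product of the surjection $W[t]\to W\times W$ and the map $R_{u-1}\times R_u\to W\times W$. As $W$ is flat over $R$, this description is preserved by tensoring with any finite algebra.

Let $B$ be a commutative finite algebra. Idempotents of $B\otimes_RW[t]$ are constant in $t$, and $B_h\subseteq B\otimes_RW$. So an idempotent of $B_S$ is a pair of idempotents of $B_{u-1}$ and $B_u$ that agree in $B_h$. Thus (I) holds.

On the other hand, $J\otimes_RW\simeq W$. By Milnor patching, the projective modules corresponding to $R$ over $R_{u-1}$ and to $J$ over $R_u$ glue to a projective $\Lambda_S$-module. It has $a_p=0$ and $a_q=1$, so its class is at positive distance from the image of $K_0(\Lambda)_\QQ$. By Theorem~\ref{thm:bc}, this base change does not preserve two-term silting theory.
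\end{eg}

\section{Comparison with previous results}\label{sec:comp}

Complete local rings are henselian. So Theorem~\ref{main:C} contains the closed-fiber and base-change isomorphisms of \cite{F26a}, and it shows exactly how far their hypotheses can be weakened. We do not extend the silting--simple-minded correspondence of that paper. For ordinary rings we obtain the following.

\begin{cor}
Let $(R,I)$ be a henselian pair. Let $\Lambda$ be an $R$-algebra that is pseudo-coherent as a module and satisfies $\operatorname{Tor}^R_{>0}(\Lambda,R/I)=0$. Then $\silt(\Lambda)\simeq\silt(\Lambda/I\Lambda)$ as posets.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main:C}(1), noting that $\Lambda\otimes_R^{\LL}R/I\simeq\Lambda/I\Lambda$.
\end{proof}

Bijections of this kind over complete rings are due to Eisele \cite{Ei21} and Gnedin \cite{Gn22}. Two-term reduction theorems were proved earlier in \cite{EJR18,Ki20}. For field extensions, B{\o}rve and Kaipel \cite{BK25} show that scalar extension is injective on support $\tau$-tilting modules. Theorem~\ref{main:C} describes the corresponding map for silting objects of any length, and decides when it is bijective for all algebras.

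Iyama and Kimura \cite{IK21} study torsion classes of noetherian algebras through their fibers. Hrbek, Hu and Zhu \cite{HHZ21} glue $t$-structures and large (co)silting objects of commutative rings from their localizations. Theorem~\ref{main:A} concerns compact silting objects, for which Example~\ref{eg:six} shows that there is a global obstruction.

Finally, Fushimi \cite{F26b} has proved that $t$-structures and stability conditions are invariant under base changes that are surjective on $H^0$. His theorem applies to categories generated by objects restricted from the quotient, such as finite-length derived categories. In general the perfect derived categories considered here are not of that form, and we allow arbitrary morphisms of base rings.

\end{document}
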